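\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage[margin=1.16in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\setlist[enumerate]{label=\textup{(\roman*)},itemsep=2pt,topsep=4pt}

\newcommand{\Fcal}{\mathcal F}
\newcommand{\Acal}{\mathcal A}
\newcommand{\Vcal}{\mathcal V}
\newcommand{\m}{\mathfrak m}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}

\title{Full Linkage, Valuations, and Krull's Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

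\begin{abstract}
We characterize full linkage, or equivalently cancellation of all nonzero
fractional ideals, for every star operation on every integral domain.  It
holds exactly when, on each countable set of ideals, the operation is the
intersection of the divisorial closures in valuation overrings where those
ideals are $v$-invertible.  For the $v$-operation, the same method
determines the range of Krull's conjecture that a completely integrally
closed domain is an intersection of rank-one valuation domains.  Although
Nakayama disproved the conjecture in general, we prove it for all countable
domains and all subalgebras of algebraic function fields.  More precisely,
it holds for all $k$-algebras with quotient field $K$ if and only if $K/k$
has countable transcendence degree.  We also show that every e.a.b. star
operation of finite type on $\Q[y_1,y_2,\ldots]$ is a localization of the
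$t$-operation of an almost Krull domain.  This yields almost Krull domains
$D_\tau$, $0<\tau<1$, with full $t$-linkage exactly when $\tau$ is
transcendental, and it rules out three natural simplifications of the
characterization for $t$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This paper describes the full linkage properties of Kabbaj and Mimouni
\cite{KM} in terms of valuations.  Kim proved that a domain $D$ has full
linkage for a star operation $\star$ exactly when its monoid of fractional
$\star$-ideals is cancellative \cite[Theorem~2.3]{Kim}.  Our subject is
therefore an old one in multiplicative ideal theory: the passage from a
cancellation law to a family of valuation overrings that explains it.

For finitely generated ideals, this passage is a theorem of Krull.  A star
operation satisfies cancellation on finitely generated ideals if and only
if there is a family $\Vcal$ of valuation overrings with
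$F_\star=\bigcap_{V\in\Vcal}FV$ for all such ideals $F$
\cite[Theorems~32.5 and~32.12]{GilmerBook}.  For arbitrary ideals, two
cases are well understood.  Gilmer showed that full cancellation for the
identity operation characterizes almost Dedekind domains
\cite{GilmerCancellation}, and Chang showed that full $w$-cancellation
characterizes $t$-almost Dedekind domains \cite{Chang}.  In both cases the
relevant valuation rings are discrete localizations of $D$.

The $v$- and $t$-operations have been harder to treat.  Full $v$-linkage is
complete integral closure \cite[Proposition~2.4]{Kim}.  Krull conjectured
that every completely integrally closed domain is an intersection of
rank-one valuation domains \cite{Krull32,Krull36}.  Nakayama disproved this
\cite{Nakayama}, and Sheldon found a finite-dimensional Pr\"ufer
counterexample \cite{Sheldon}.  The conjecture does hold under certain
ideal-theoretic hypotheses, for example for Noetherian domains and for
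one-dimensional local domains \cite[Proposition~4]{GilmerHeinzer}.  The
latter case is used in current work on overrings of two-dimensional regular
local rings \cite{HLOT}.  For Pr\"ufer domains and Pr\"ufer
$v$-multiplication domains, complete integral closure has also been
expressed through archimedean lattice-ordered groups \cite{HOR,KlawaThomas}.

For $t$, Kabbaj and Mimouni asked which class of domains corresponds to
full linkage and how it is related to the almost Krull domains, that is,
the domains whose maximal localizations are Krull.  Kim placed full
$t$-linkage strictly between the $t$-almost Dedekind property and complete
integral closure, and proved that it is incomparable with the almost Krull
property.  As noted before \cite[Theorem~6.2]{Kim}, the resulting
class-monoid criterion does not classify the domains themselves.  These
developments suggest the following questions.

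\begin{question}\label{q:main}
\leavevmode
\begin{enumerate}
\item Is there an analogue of Krull's representation theorem for full
$\star$-linkage, and in particular for full $t$-linkage?
\item For which quotient fields is Krull's conjecture true?
\item How far does the almost Krull property restrict the $t$-operation?
\end{enumerate}
\end{question}

Our first theorem answers (i) with no hypothesis on $D$ or $\star$
(Theorem~\ref{thm:main}).  Full $\star$-linkage holds if and only if, for
each countable set $\Acal$ of fractional ideals, there is a family $\Vcal$
of valuation overrings such that, for all $A\in\Acal$,
\begin{equation}\label{eq:represent}
 AV\text{ is $v$-invertible in $V$ for every }V\in\Vcal,
 \qquad A_\star=\bigcap_{V\in\Vcal}(AV)_v.
\end{equation}
Here $(AV)_v$ is the divisorial closure in $V$.  If $A$ is finitely
generated, then $AV$ is principal and \eqref{eq:represent} is Krull's
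formula.

Our second theorem answers (ii).  Suppose that $D$ is countable, or that
its quotient field has countable transcendence degree over some subfield of
$D$.  Then
\begin{equation}\label{eq:krull}
 D\text{ is completely integrally closed}
 \iff D\text{ is an intersection of rank-one valuation domains}
\end{equation}
(Theorem~\ref{thm:krull}).  This covers every ring between a field $k$ and
a function field over $k$, with no chain condition and no restriction on
the size of $k$.  Conversely, every extension $K/k$ of uncountable
transcendence degree is the quotient field of a $k$-algebra for which
\eqref{eq:krull} fails (Theorem~\ref{thm:range}).

For (iii), we prove a realization theorem.  On a large class of Krull
domains $T$, every e.a.b. star operation $\star$ of finite type is the
localization of the $t$-operation of an almost Krull subring $D$, and $D$
has full $t$-linkage exactly when $T$ has full $\star$-linkage
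(Theorem~\ref{thm:realization}).  The construction develops those of
Heinzer--Ohm \cite{HeinzerOhm}, Arnold--Matsuda \cite{ArnoldMatsuda}, and
Kim \cite[Section~5]{Kim}.  It shows that the form of \eqref{eq:represent}
is needed already for $t$ on countable almost Krull domains.  One cannot
require $AV$ to be principal, require $V$ to have rank one, or choose
$\Vcal$ independently of $\Acal$.

Two earlier ideas enter the proofs.  We obtain valuations from a
lattice-ordered group of ideals, following Lorenzen \cite{Lorenzen}.  We
preserve countably many infinite meets by the method of Rasiowa and
Sikorski \cite{RasiowaSikorski}, whose versions for totally ordered
quotients are familiar in many-valued logic \cite{BelluceChang,Hajek}.
For countable $D$, the proof of \eqref{eq:krull} is a form of the Baire
category argument that represents countable archimedean lattice-ordered
groups by real functions.  The step to uncountable ground fields is
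Lemma~\ref{lem:refine}(iii).

Section~\ref{sec:group} constructs the group and its valuations.
Section~\ref{sec:main} proves the characterization of full linkage, and
Section~\ref{sec:krull} treats Krull's conjecture.
Section~\ref{sec:AK} contains the realization theorem and the examples.
Section~\ref{sec:final} collects the answers.  Throughout, $D$ is a domain
with quotient field $K$, and $\Fcal(D)$ is the set of its nonzero
fractional ideals.  Countable sets may be finite, and an empty intersection
of overrings is $K$.  The maximal ideal of a valuation domain $V$ is
$\m_V$.  Other terminology follows \cite{GilmerBook}.

\section{Cancellation and the group of star ideals}\label{sec:group}

This section attaches a lattice-ordered group to a cancellative star
operation and shows how to prescribe properties of the valuations that come
from it.

\subsection{Star operations and valuation overrings}

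Let $I\mapsto I_\star$ be a star operation on $D$.  As usual,
$I_v=(D:(D:I))$, and $t$ is the finite-type operation associated with $v$.
It is the largest star operation of finite type.  The ideal $I$ is
\emph{$v$-invertible} if $(I(D:I))_v=D$.  For an ideal of an overring,
these notions refer to that overring.

The domain has \emph{full $\star$-linkage} if, for all nonzero integral
ideals $I,J$, some nonzero ideal $A\subseteq I\cap J$ satisfies
$I_\star=(A_\star:_DJ)_\star$ and $J_\star=(A_\star:_DI)_\star$.  By
\cite[Lemma~2.2 and Theorem~2.3]{Kim}, this is equivalent to cancellation
in the monoid of fractional $\star$-ideals, and also to
\begin{equation}\label{eq:cancel}
 xA\subseteq(AC)_\star\ \Longrightarrow\ x\in C_\star
 \qquad(x\in K,\ A,C\in\Fcal(D)).
\end{equation}
We then call $\star$ \emph{cancellative}.  By scaling, it suffices to check
\eqref{eq:cancel} for $0\ne x\in D$ and integral ideals $A,C$.  The
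operation is \emph{e.a.b.} if \eqref{eq:cancel} holds for finitely
generated $A,C$.  A \emph{$\star$-valuation overring} is a valuation
overring $V$ with $F_\star\subseteq FV$ for every finitely generated
$F\in\Fcal(D)$.

Divisorial closures in a valuation domain are computed by infima, even when
the infimum lies outside the value group.  We write $\nu(J)$ for the set of
values of the nonzero elements of $J$.

\begin{lemma}\label{lem:cut}
Let $\nu:K^\times\to\Gamma$ be a valuation with ring $V$, not necessarily
surjective.  Let $J\in\Fcal(V)$, and suppose that $\gamma=\inf\nu(J)$
exists in $\Gamma$.  Then $J$ is $v$-invertible and
$J_v=\{x\in K:\nu(x)\geq\gamma\}$.
\end{lemma}

\begin{proof}
If the infimum is attained, $J$ is principal.  Assume that it is not.
By the definition of an infimum,
\begin{equation}\label{eq:inverse}
 (V:J)=\{y\in K:\nu(y)\geq-\gamma\}.
\end{equation}
Given $0<\varepsilon\in\Gamma$, choose $a,b\in J$ with
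$\gamma<\nu(b)<\nu(a)<\gamma+\varepsilon$, and then $c\in J$ with
$\nu(c)<\gamma+\nu(a/b)$.  The element $y=a/(bc)$ satisfies
$-\gamma<\nu(y)<-\gamma+\varepsilon$ and $0<\nu(yc)<\varepsilon$.
Hence the values of $(V:J)$ have infimum $-\gamma$, and those of $J(V:J)$
have infimum $0$.  Now apply \eqref{eq:inverse} to these two ideals.
\end{proof}

\subsection{The lattice-ordered group and its characters}

For the rest of this section, $\star$ is cancellative.  Let $G$ be the
group of differences of the monoid of fractional $\star$-ideals, written
additively.  Let $\delta(I)\in G$ be the class of $I_\star$, and put
$\delta(x)=\delta(xD)$ for $x\in K^\times$.  Thus
$\delta(IJ)=\delta(I)+\delta(J)$.  Order $G$ by declaring
\[
 \delta(I)-\delta(J)\geq0\iff I\subseteq J_\star.
\]
This does not depend on the representatives.  Indeed, if
$(IJ')_\star=(I'J)_\star$ and $I\subseteq J_\star$, then
$I'J\subseteq(JJ')_\star$, so $I'\subseteq J'_\star$ by
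\eqref{eq:cancel}.  The nonnegative elements are closed under addition, and
only $0$ is both nonnegative and nonpositive.

The order turns sums of ideals, including infinite sums, into meets.

\begin{lemma}\label{lem:group}
The group $G$ is lattice-ordered.  For $I,J\in\Fcal(D)$,
\[
 \delta(I+J)=\delta(I)\wedge\delta(J),\qquad
 \delta(I)=\inf\{\delta(a):0\ne a\in I\}.
\]
Every element of $G$ lies between two elements of $\delta(K^\times)$.
\end{lemma}

\begin{proof}
Let $h=\delta(B)-\delta(C)$.  The inequality $h\leq\delta(I)$ means that
$IC\subseteq B_\star$.  This holds for a sum of ideals exactly when it
holds for each summand, which proves both formulas.  Any two elements of
$G$ can be written as $\delta(I)-\delta(C)$ and $\delta(J)-\delta(C)$, so
they have a meet.  Finally, if $0\ne b\in B$ and $0\ne d\in(D:C)$, then
$h\leq\delta(bd)$.  The same argument applies to $-h$.
\end{proof}

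We write $h^+=h\vee0$ and $|h|=h\vee(-h)$, and $g>0$ means $g\geq0$ and
$g\ne0$.  We use the standard identity $n(a\wedge b)=na\wedge nb$ for
$n\geq1$.

A \emph{character} of $G$ is a group homomorphism $\varphi$ from $G$ to a
totally ordered abelian group that preserves finite meets.  Since
$\delta(x+y)\geq\delta(x)\wedge\delta(y)$, each character gives a valuation
\[
 \nu_\varphi(x)=\varphi(\delta(x))\qquad(x\in K^\times).
\]
Its ring $V_\varphi$ contains $D$, and it is a $\star$-valuation overring
by the first formula in Lemma~\ref{lem:group}.  A character need not
preserve the infinite meet in the second formula.  The next two lemmas let
us construct characters that do.

\begin{lemma}\label{lem:character}
Let $g_1\geq g_2\geq\cdots$ be elements of $G$ with $g_n>0$ for all $n$.
There is a character $\varphi:G\to\Gamma$, with $\Gamma$ divisible, such
that $\varphi(g_n)>0$ for all $n$ and such that every
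$0<\varepsilon\in\Gamma$ satisfies $\varphi(g_r)\leq m\varepsilon$ for
some $r,m\geq1$.
\end{lemma}

\begin{proof}
By Zorn's lemma, choose a convex lattice subgroup $P$ maximal among those
containing no $g_n$.  If $0\leq h\notin P$, then maximality gives
\begin{equation}\label{eq:maximal}
 g_r\leq p+mh\qquad\text{for some }r,m\geq1\text{ and }0\leq p\in P.
\end{equation}
Suppose that neither $h^+$ nor $(-h)^+$ belongs to $P$, for some $h\in G$.
We can use the same $r,m,p$ for both elements.  Since
$h^+\wedge(-h)^+=0$, we obtain $g_r\leq p$, a contradiction.  Thus $G/P$
is totally ordered.  Let $\Gamma$ be its divisible hull and $\varphi$ the
natural map.  Each $\varepsilon>0$ has a positive multiple of the form
$\varphi(h)$ with $0\leq h\notin P$, so \eqref{eq:maximal} gives the last
assertion.
\end{proof}

In particular, every $g>0$ has positive image under some character.  We say
that $g>0$ \emph{forces} a property if every character $\varphi$ with
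$\varphi(g)>0$ has that property.  Any $g'$ with $0<g'\leq g$ then forces
it too.  Recall that $G$ is \emph{archimedean} if $ng\leq h$ for all
$n\geq1$ implies $g\leq0$.

\begin{lemma}\label{lem:refine}
Let $0<g\in G$.  In each of the following situations, there is $g'\in G$
with $0<g'\leq g$ having the stated property.
\begin{enumerate}
\item Given $I\in\Fcal(D)$ and $n\geq1$, there is $0\ne a\in I$ such that
$g'$ forces $n\varphi(\delta(a)-\delta(I))<\varphi(g)$.
\item If $G$ is archimedean and $h\in G$, there is $n\geq1$ such that $g'$
forces $|\varphi(h)|<n\varphi(g)$.
\item If $k\subseteq D$ is a field and $U\ne0$ is a finite-dimensional
$k$-subspace of $K$, there is a finite set $E\subseteq U\setminus\{0\}$
such that $g'$ forces $\nu_\varphi(U)=\nu_\varphi(E)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), the set $H=\{\delta(a)-\delta(I):0\ne a\in I\}$ has infimum $0$.
Suppose that $g\leq ne$ for all $e\in H$.  Then, for $e_1,\ldots,e_n\in H$,
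\[
 g\leq n(e_1\wedge\cdots\wedge e_n)\leq e_1+\cdots+e_n.
\]
Taking the infimum over one $e_i$ at a time gives $g\leq0$, which is false.
Hence $g'=(g-ne)^+$ is nonzero for some $e\in H$, and this element works.

For (ii), choose $n$ with $ng\not\leq|h|$.  Some character is positive on
$(ng-|h|)^+$, and it is then positive on $g$.  Therefore
$g'=g\wedge(ng-|h|)^+$ is nonzero and has the required property.

For (iii), every $\nu_\varphi$ is trivial on $k$.  Elements with distinct
values are thus linearly independent over $k$, and $\nu_\varphi(U)$ has at
most $\dim_kU$ elements.  Among the characters positive on $g$, choose
$\varphi_0$ for which this number is largest, say $r$.  Pick nonzero
$u_1,\ldots,u_r\in U$ with strictly increasing $\nu_{\varphi_0}$-values,
and set
\[
 g'=g\wedge\bigwedge_{1\leq i<r}\bigl(\delta(u_{i+1})-\delta(u_i)\bigr)^+.
\]
Then $\varphi_0(g')>0$, so $g'>0$.  If $\varphi(g')>0$, then
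$\varphi(g)>0$ and the $u_i$ have $r$ distinct $\nu_\varphi$-values.  By
maximality of $r$, no other value occurs on $U$.  Take
$E=\{u_1,\ldots,u_r\}$.
\end{proof}

\section{A valuative characterization of full linkage}\label{sec:main}

This section proves the general representation theorem.  We then give an
application to power series and a formula for individual ideals in the
finite-type case.

\subsection{The representation theorem}

A family $\Vcal$ of valuation overrings \emph{represents $\star$ on} a set
$\Acal\subseteq\Fcal(D)$ if \eqref{eq:represent} holds for every
$A\in\Acal$.  When $\star$ is cancellative, call a character
$\varphi:G\to\Gamma$ \emph{exact on $\Acal$} if
$\varphi(\delta(A))=\inf\nu_\varphi(A)$ in $\Gamma$ for every $A\in\Acal$.
There are enough such characters whenever $\Acal$ is countable.

\begin{proposition}\label{prop:exact}
Let $\star$ be cancellative, let $\Acal\subseteq\Fcal(D)$ be countable, and
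let $0<g\in G$.  There is a character $\varphi$ into a divisible group that
is exact on $\Acal$ and satisfies $\varphi(g)>0$.
\end{proposition}

\begin{proof}
List $\Acal\cup\{D\}$ as $A_1,A_2,\ldots$, with every member occurring
infinitely often.  Put $g_1=g$.  By Lemma~\ref{lem:refine}(i), choose
recursively $0<g_{n+1}\leq g_n$ and $0\ne a_n\in A_n$ so that $g_{n+1}$
forces
\begin{equation}\label{eq:step}
 n\varphi\bigl(\delta(a_n)-\delta(A_n)\bigr)<\varphi(g_n).
\end{equation}
Let $\varphi$ be given by Lemma~\ref{lem:character}.  For $A\in\Acal$ and
$\varepsilon>0$, choose $r,m$ with $\varphi(g_r)\leq m\varepsilon$, and
then $n\geq\max\{r,m\}$ with $A_n=A$.  Since
$\varphi(g_n)\leq n\varepsilon$, inequality \eqref{eq:step} gives
$\nu_\varphi(a_n)<\varphi(\delta(A))+\varepsilon$.  Thus the lower bound
$\varphi(\delta(A))$ of $\nu_\varphi(A)$ is its infimum.
\end{proof}

Exact characters supply the required valuation overrings.

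\begin{theorem}\label{thm:main}
For any star operation $\star$ on any domain $D$, the following conditions
are equivalent.
\begin{enumerate}
\item $D$ has full $\star$-linkage.
\item On every countable subset of $\Fcal(D)$, the operation $\star$ is
represented by a family of $\star$-valuation overrings.
\item On every subset of $\Fcal(D)$ with at most three elements, $\star$ is
represented by a family of valuation overrings.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (i), and let $\Acal$ be countable.  Let $\Vcal$ consist of the rings
$V_\varphi$ with $\varphi$ exact on $\Acal$.  For $A\in\Acal$,
Lemma~\ref{lem:cut} shows that $AV_\varphi$ is $v$-invertible and that
\[
 (AV_\varphi)_v=\{x\in K:\nu_\varphi(x)\geq\varphi(\delta(A))\}
 \supseteq A_\star.
\]
If $x\in K\setminus A_\star$, then $g=(\delta(A)-\delta(x))^+>0$.
Proposition~\ref{prop:exact} gives an exact character with $\varphi(g)>0$.
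For this character, $\nu_\varphi(x)<\varphi(\delta(A))$, so
$x\notin(AV_\varphi)_v$.  This proves (ii), which implies (iii).

Assume (iii), and suppose that $xA\subseteq(AC)_\star$.  Let $\Vcal$
represent $\star$ on $\{A,C,AC\}$.  For each $V\in\Vcal$ we have
$xAV\subseteq(ACV)_v$.  Multiplying by $(V:AV)$ and taking divisorial
closures gives $x\in(CV)_v$, because $AV$ is $v$-invertible.  Intersecting
over $\Vcal$ yields $x\in C_\star$, which is \eqref{eq:cancel}.
\end{proof}

Identities among infinitely generated ideals can now be checked one
valuation at a time.  For $f\in D[[X]]$, let $c(f)$ be the ideal generated
by its coefficients.  The case $\star=v$ of the next corollary is due to
Anderson and Kang \cite{AndersonKang96}, who call a domain \emph{formally
integrally closed} when the formula holds for $t$ \cite{AndersonKang98}.

\begin{corollary}\label{cor:gauss}
If $D$ has full $\star$-linkage, then $c(fh)_\star=(c(f)c(h))_\star$ for
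all nonzero $f,h\in D[[X]]$.  In particular, a domain with full $t$-linkage
is formally integrally closed.
\end{corollary}

\begin{proof}
Write $f=\sum a_iX^i$ and $h=\sum b_jX^j$, and put $A=c(f)$, $B=c(h)$, and
$C=c(fh)\subseteq AB$.  Suppose that $\delta(C)-\delta(AB)>0$.  Apply
Proposition~\ref{prop:exact} to this element and $\{A,B\}$, and write
$\nu=\nu_\varphi$ and $\gamma=\varphi(\delta(C))$.  By exactness and
divisibility, there are $r,s$ and $\varepsilon>0$ with
$\nu(a_r)+\nu(b_s)+(r+s)\varepsilon<\gamma$.

The function $i\mapsto\nu(a_i)+i\varepsilon$ attains a minimum.  Indeed,
some $l$ satisfies $\nu(a_l)<\varphi(\delta(A))+\varepsilon$, and every
$i>l$ gives a larger value than $l$ does.  Let $i$ be the first index
attaining the minimum, and define $j$ similarly for $h$.  In the
coefficient of $X^{i+j}$ in $fh$, the term $a_ib_j$ has smaller value than
all other terms.  This coefficient therefore has value
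$\nu(a_i)+\nu(b_j)<\gamma$, although it belongs to $C$.  This is a
contradiction.
\end{proof}

\subsection{Operations of finite type}

Identify a valuation ring of $K$ with its characteristic function in
$\{0,1\}^K$.  The valuation rings form a closed subset, and the induced
compact topology is the \emph{patch topology}.  For finitely generated $F$,
the condition $x\in FV$ is open and closed in $V$.  Hence the set
$X(\star)$ of $\star$-valuation overrings is compact.  The following fact
is known \cite{FFL}; we recall the short argument.

\begin{lemma}\label{lem:compact}
Let $Y$ be a nonempty compact set of valuation overrings with intersection
$D$.  Then $I_\star=\bigcap_{V\in Y}IV$ defines an e.a.b. star operation of
finite type, and every $\star$-valuation overring contains a member of $Y$.
\end{lemma}

\begin{proof}
The formula defines an e.a.b. star operation by
\cite[Theorem~32.5]{GilmerBook}.  If $x\in I_\star$, the open sets
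$\{V:x\in aV\}$, $a\in I$, cover $Y$.  A finite subcover proves finite
type.  Suppose that $W\in X(\star)$ contains no member of $Y$.  By
compactness, there are $z_1,\ldots,z_n\in K\setminus W$ such that each
$V\in Y$ contains some $z_i$.  Then
$1\in(z_1^{-1},\ldots,z_n^{-1})_\star\subseteq\m_W$, which is impossible.
\end{proof}

With Krull's representation theorem, the lemma shows that an e.a.b.
operation of finite type satisfies $I_\star=\bigcap_{V\in X(\star)}IV$ for
all $I\in\Fcal(D)$.  For these operations we can decide when a single ideal
cancels.  The result is a counterpart of the local principality criteria of
Anderson--Roitman \cite{AndersonRoitman} and Chang \cite{Chang}.

\begin{proposition}\label{prop:residual}
Let $\star$ be e.a.b. and of finite type, and let $A\in\Fcal(D)$.  Let
$X_0$ be the set of $V\in X(\star)$ with $AV$ principal, and let $X_1$ be
the set of those with $AV$ $v$-invertible but not principal.  For every
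$I\in\Fcal(D)$,
\[
 ((AI)_\star:A)=\bigcap_{V\in X_0}IV\ \cap\bigcap_{V\in X_1}(IV)_v.
\]
Thus $A$ can be cancelled from all $\star$-products exactly when the right
side equals $I_\star$ for every $I$.
\end{proposition}

\begin{proof}
The left side is $\bigcap_{V\in X(\star)}(AIV:AV)$.  Fix $V$, and put
$J=AV$ and $W=(J:J)$.  The ring $W$ contains $V$, so it lies in $X(\star)$.
It gives the same term of the intersection, since $AW=J$.

We claim that $J$ is $v$-invertible in $W$.  We may assume that it is not
principal in $W$.  If $x\notin W$, choose $a\in J$ with $xa\notin J$, so
that $(xa)^{-1}\in(W:J)$.  Choose also $b\in J\setminus aW$.  Then
$b/a\in xJ(W:J)$ and $b/a\notin W$.  Hence $(W:J(W:J))=W$, as claimed.

It therefore suffices to intersect over $X_0\cup X_1$.  For $V\in X_0$ the
term is $IV$.  For $V\in X_1$ it is contained in $(IV)_v$, by
$v$-invertibility.  The reverse inclusion follows from $AV=A\m_V$ and
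$\m_V(IV)_v\subseteq IV$.  To check the last inclusion, let $x\in(IV)_v$
and $z\in\m_V$.  If $xz\notin IV$, then $IV\subseteq xzV$, which gives the
contradiction $x\in xzV$.
\end{proof}

\begin{corollary}\label{cor:noetherian}
Every integrally closed, locally Noetherian domain has full $t$-linkage.
\end{corollary}

\begin{proof}
Such a domain is completely integrally closed, so $t$ is e.a.b.  Each
valuation overring $V$ contains a Noetherian localization of $D$.  Hence
every $AV$ is finitely generated, and $X_0=X(t)$ in
Proposition~\ref{prop:residual}.
\end{proof}

The Heinzer--Ohm and Arnold--Matsuda domains satisfy these hypotheses.  The
corollary thus includes \cite[Theorems~3.6 and~4.6]{Kim}.

\section{Krull's conjecture}\label{sec:krull}

This section determines when the valuations in Theorem~\ref{thm:main} can
be taken to be real.  We say that $D$ is \emph{of countable type} if $D$ is
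countable, or if $D$ contains a field $k$ such that $K/k$ has countable
transcendence degree.

\subsection{Representation by rank-one valuations}

Call a star operation \emph{archimedean} if, for $a,x\in K^\times$ and
$I\in\Fcal(D)$,
\begin{equation}\label{eq:arch}
 ax^n\in(I^n)_\star\text{ for all }n\geq1
 \quad\Longrightarrow\quad x\in I_\star.
\end{equation}
The following lemma relates this condition to the group $G$.

\begin{lemma}\label{lem:arch}
An archimedean star operation is cancellative, and its group $G$ is
archimedean.  The $v$-operation of a completely integrally closed domain is
archimedean.
\end{lemma}

\begin{proof}
Let $\star$ be archimedean.  If $xA\subseteq(AC)_\star$ with
$A\subseteq D$, induction gives
$x^nA\subseteq(AC^n)_\star\subseteq(C^n)_\star$.  Hence $x\in C_\star$,
and $\star$ is cancellative.  Suppose next that the positive multiples of
$\delta(I)-\delta(J)$ are bounded above.  By Lemma~\ref{lem:group}, they
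have an upper bound $\delta(a)$ with $a\in K^\times$.  Then
$aJ^n\subseteq(I^n)_\star$ for all $n$, so $J\subseteq I_\star$.  This says
that $\delta(I)-\delta(J)\leq0$.

Finally, let $D$ be completely integrally closed, and suppose that
$ax^n\in(I^n)_v$ for all $n$.  For $y\in(D:I)$ we have $a(xy)^n\in D$ for
all $n$, and so $xy\in D$.  Thus $x\in I_v$.
\end{proof}

We now repeat the construction of exact characters while keeping all values
within bounded multiples of a single positive element.

\begin{theorem}\label{thm:real}
Let $D$ be of countable type.  A star operation on $D$ is archimedean if and
only if, on every countable subset of $\Fcal(D)$, it is represented by a
family of rank-one valuation overrings.  These may be chosen to be
$\star$-valuation overrings.
\end{theorem}

\begin{proof}
Suppose that such representations exist, and assume the hypothesis of
\eqref{eq:arch}.  Represent $\star$ on $\{I^n:n\geq1\}$.  If $\nu$ is the
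real valuation of a member $V$ of the family, Lemma~\ref{lem:cut} gives
$\nu(a)+n\nu(x)\geq n\inf\nu(I)$ for all $n$.  Hence
$\nu(x)\geq\inf\nu(I)$ and $x\in(IV)_v$.  Intersecting gives
$x\in I_\star$.

Conversely, let $\star$ be archimedean, let $\Acal$ be countable, and let
$0<g_1\in G$.  We construct a character $\psi:G\to\R$ that is exact on
$\Acal$ and has $\psi(g_1)=1$.  Its valuation is nontrivial by the last
assertion of Lemma~\ref{lem:group}, and so has rank one.  The first
paragraph of the proof of Theorem~\ref{thm:main}, applied to these
characters, then gives the required representation.

If $D$ is countable, put $B=K$ and write $B=\bigcup_nU_n$ with $U_n$
finite.  Otherwise, let $B$ be the $k$-algebra generated by a transcendence
basis of $K/k$, and write $B=\bigcup_nU_n$ with each $U_n$ a nonzero
finite-dimensional $k$-subspace.  In both cases $K$ is algebraic over the
quotient field of $B$.  List $\Acal\cup\{D\}$ as $A_1,A_2,\ldots$, with
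every member occurring infinitely often.

Given $g_n$, we obtain $g_{n+1}$ by finitely many applications of
Lemma~\ref{lem:refine}.  First use (i) to force \eqref{eq:step} for some
$a_n\in A_n$.  Next use (iii) to force
$\nu_\varphi(U_n)=\nu_\varphi(E_n)$ for a finite set $E_n$; if $U_n$ is
finite, take $E_n=U_n\setminus\{0\}$.  Finally apply (ii) to $\delta(u)$
for each $u\in E_n$ in turn.  The result is an element $0<g_{n+1}\leq g_n$
that forces both \eqref{eq:step} and
\begin{equation}\label{eq:bounded}
 |\nu_\varphi(u)|\leq m_n\varphi(g_1)\qquad\text{for all }0\ne u\in U_n,
\end{equation}
for some integer $m_n$.

By Lemma~\ref{lem:character}, some character $\varphi:G\to\Gamma$ is
positive on every $g_n$.  Let $\Delta$ be the convex subgroup of $\Gamma$
generated by $\varphi(g_1)$.  By \eqref{eq:bounded}, it contains the values
of the quotient field of $B$.  Since $K$ is algebraic over that field, each
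value of $K^\times$ has a positive multiple in $\Delta$, and hence lies in
$\Delta$.  Lemma~\ref{lem:group} and convexity now give
$\varphi(G)\subseteq\Delta$.

The quotient of $\Delta$ by its largest convex subgroup omitting
$\varphi(g_1)$ is an archimedean totally ordered group.  By H\"older's
theorem, there is an order-preserving homomorphism $\Delta\to\R$ sending
$\varphi(g_1)$ to $1$.  Its composite $\psi$ with $\varphi$ is a character.
From \eqref{eq:step} we get
$0\leq\nu_\psi(a_n)-\psi(\delta(A_n))\leq1/n$ for all $n$.  Thus $\psi$ is
exact on $\Acal$.
\end{proof}

The case $\star=v$ is the positive part of our answer to Krull's
conjecture.

\begin{theorem}\label{thm:krull}
A domain of countable type is completely integrally closed if and only if
it is an intersection of rank-one valuation overrings.  These overrings may
be chosen to be $t$-valuation overrings.
\end{theorem}

\begin{proof}
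An intersection of rank-one valuation domains is completely integrally
closed.  For the converse, apply Lemma~\ref{lem:arch} and
Theorem~\ref{thm:real} with $\star=v$ and $\Acal=\{D\}$.  The $v$- and
$t$-valuation overrings coincide.
\end{proof}

The first two consequences below concern domains of countable type.  The
third is a form of Krull's conjecture valid for all domains.

\begin{corollary}\label{cor:krull}
\leavevmode
\begin{enumerate}
\item If $D$ is of countable type, the intersection of its rank-one
valuation overrings is its smallest completely integrally closed overring.
\item A Pr\"ufer $v$-multiplication domain of countable type is completely
integrally closed if and only if it is the intersection of its
localizations at height-one primes.
\item An arbitrary domain $D$ is completely integrally closed if and only
if, for every subfield $L\subseteq K$ generated by finitely many elements
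of $D$, the ring $D\cap L$ is an intersection of rank-one valuation rings
of $L$.
\end{enumerate}
\end{corollary}

\begin{proof}
Overrings inherit countable type, so Theorem~\ref{thm:krull} gives (i).
For (ii), the center $P$ of a rank-one $t$-valuation overring $V$ is a
prime $t$-ideal.  Hence $D_P$ is a valuation domain dominated by $V$, so
$D_P=V$ and $P$ has height one.  Conversely, every height-one prime is a
$t$-ideal, and its localization is a rank-one valuation domain.
For (iii), if $D$ is completely integrally closed, then so is the countable
domain $D\cap L$, whose quotient field is $L$.  The converse holds because
the relations $ax^n\in D$, $n\geq1$, all lie in one such subfield.
\end{proof}

\subsection{The exact range of the conjecture}

Uncountably many independent elements always suffice for a counterexample.
We force their values to be uniformly separated, which is impossible in
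$\R$.

\begin{theorem}\label{thm:range}
Let $K$ be a field.
\begin{enumerate}
\item Let $k$ be a subfield of $K$.  Krull's conjecture holds for all
$k$-subalgebras with quotient field $K$ if and only if $K/k$ has countable
transcendence degree.
\item Krull's conjecture holds for all subrings with quotient field $K$ if
and only if $K$ is countable.
\end{enumerate}
\end{theorem}

\begin{proof}
Sufficiency is Theorem~\ref{thm:krull}.  An uncountable field has
uncountable transcendence degree over its prime field, so it remains to
prove necessity in (i).

Let $\{\pi\}\cup\{y_\alpha:\alpha\in\Lambda\}$ be a transcendence basis of
$K/k$, with $\Lambda$ uncountable.  For finite $F\subseteq\Lambda$, let
$K_F$ be the algebraic closure of $k(\pi,y_\alpha:\alpha\in F)$ in $K$.
Let $\Omega_F$ be the set of real valuations $\nu$ of $K_F$, trivial on
$k$, such that $\nu(\pi)=1$ and the values $\nu(y_\alpha)$, $\alpha\in F$,
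are distinct nonnegative integers.  This set is nonempty.  For
$F\subseteq F'$, restriction maps $\Omega_{F'}$ onto $\Omega_F$: give the
new variables distinct unused values by a weighted Gauss extension, and
then extend to the algebraic extension $K_{F'}$.

Let $D_F$ be the intersection of the valuation rings of $\Omega_F$.
Surjectivity gives $D_{F'}\cap K_F=D_F$.  Hence $D=\bigcup_FD_F$ is a
$k$-algebra with $D\cap K_F=D_F$.  It contains the integral closure of
$k[\pi,y_\alpha:\alpha\in\Lambda]$ in $K$, so its quotient field is $K$.
If $a\ne0$ and $ax^n\in D$ for all $n$, choose $F$ with $a,x\in K_F$.  Then
$\nu(a)+n\nu(x)\geq0$ for all $n$ and all $\nu\in\Omega_F$, so $x\in D_F$.
Thus $D$ is completely integrally closed.  Also $\pi^{-1}\notin D$.

For $\alpha\ne\beta$, the element
\[
 z_{\alpha\beta}=\frac{y_\alpha y_\beta}{\pi(y_\alpha^2+y_\beta^2)}
\]
has value $|\nu(y_\alpha)-\nu(y_\beta)|-1\geq0$ for each
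$\nu\in\Omega_{\{\alpha,\beta\}}$, so it belongs to $D$.  Now let $\mu$ be
any real valuation of $K$ that is nonnegative on $D$.  From
$\mu(z_{\alpha\beta})\geq0$ we obtain
\[
 \mu(\pi)\leq\mu(y_\alpha)+\mu(y_\beta)
   -2\min\{\mu(y_\alpha),\mu(y_\beta)\}
 =|\mu(y_\alpha)-\mu(y_\beta)|.
\]
As $\Lambda$ is uncountable, this forces $\mu(\pi)=0$.  Therefore
$\pi^{-1}$ belongs to every rank-one valuation overring of $D$.
\end{proof}

\begin{remark}
In the definition of countable type, the field $k$ cannot be replaced by a
discrete valuation domain.  The ring of integer-valued polynomials over
the $p$-adic integers $\Z_p$ is a known counterexample to Krull's
conjecture, and it lies between $\Z_p[X]$ and $\Q_p[X]$; see
\cite[Section~VI.2]{CahenChabert}.
\end{remark}

\section{The \texorpdfstring{$t$}{t}-operation of an almost Krull domain}
\label{sec:AK}

This section realizes prescribed star operations through almost Krull
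domains.  Two applications then test the limits of Theorem~\ref{thm:main}
for $t$.

\subsection{A realization theorem}

The idea is to approximate all the $\star$-valuation overrings by discrete
valuation rings lying over distinct rational primes.

\begin{theorem}\label{thm:realization}
Let $T$ be a countable Krull domain containing $\Q$ whose quotient field
$K$ is purely transcendental over a finitely generated field.  Let $\star$
be an e.a.b. star operation of finite type on $T$.  There are DVRs
$W_1,W_2,\ldots$ of $K$ such that $D=T\cap\bigcap_iW_i$ has the following
properties.
\begin{enumerate}
\item $D$ is almost Krull, and $T=D_{\Z\setminus\{0\}}$.
\item For all $I\in\Fcal(D)$, one has
$I_t=(IT)_\star\cap\bigcap_iIW_i$ and $I_tT=(IT)_\star$.
\item The $t$-valuation overrings of $D$ are the $W_i$ and the
$\star$-valuation overrings of $T$.  For every nonzero ideal $J$ of $T$ and
every $i$, one has $(J\cap D)W_i=W_i$.
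\item $D$ has full $t$-linkage if and only if $T$ has full $\star$-linkage.
\end{enumerate}
\end{theorem}

\begin{proof}
We begin with an approximation statement.  Let $U\supseteq\Q$ be a
valuation ring of $K$, and let $Z\subseteq K$ be finite.  Then, for almost
all primes $p$, there is a DVR $W$ of $K$ with $p\in\m_W$ and
$Z\cap W=Z\cap U$.

Indeed, choose a finitely generated subfield $L\supseteq Z$ over which $K$
is purely transcendental.  Choose a finitely generated ring $B\subseteq U$
with quotient field $L$, containing $Z\cap U$ and the inverses of the
elements of $Z\setminus U$.  Put $P=\m_U\cap B$.  The finitely generated
domain $B/P$ has characteristic zero, so almost every prime $p$ is a
nonunit in it.  For such $p$, take a maximal ideal $N\supseteq P+pB$.  The
Noetherian local domain $B_N$ is dominated by a DVR of $L$, and its Gauss
extension to $K$ is the required $W$.

Write $K=\{z_1,z_2,\ldots\}$ and $X=X(\star)$.  The space $X$ is compact
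and metrizable.  Choose a dense sequence $(U_i)$ in $X$ in which every term
is repeated infinitely often.  Choose distinct primes $p_i$ and DVRs $W_i$
such that $p_i\in\m_{W_i}$ and $W_i$ agrees with $U_i$ on
$\{z_1,\ldots,z_i\}$.  The set of cluster points of $(W_i)$ is then exactly
$X$.  Thus $Y=X\cup\{W_i:i\geq1\}$ is compact, and the intersection of its
members is $D$.

Each element of $T$ lies in every $U_i$, and hence in almost every $W_i$.
Multiplication by powers of the exceptional primes $p_i$ carries it into
$D$.  This gives $D_{\Z\setminus\{0\}}=T$.  Since integers prime to $p_i$
are units of $W_i$, it also gives
\[
 D_{\Z\setminus p\Z}=
 \begin{cases}
 T\cap W_i,&p=p_i,\\
 T,&p\notin\{p_1,p_2,\ldots\}.
 \end{cases}
\]
These rings are Krull, and every maximal localization of $D$ is a
localization of one of them.  This proves (i).

The Krull domain $T\cap W_i$ is defined by $W_i$ and the height-one
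localizations of $T$.  Its localization at a height-one prime containing
the nonunit $p_i$ belongs to this defining family
\cite[Theorem~12.3]{Matsumura}, and so must be $W_i$.  Hence $W_i$ is a
localization of $D$, and is a $t$-valuation overring by
\cite[Lemma~2.5]{Kim}.  The set of $t$-valuation overrings is closed, so it
contains $Y$.  Therefore $I_t\subseteq\bigcap_{V\in Y}IV$.  By
Lemma~\ref{lem:compact}, the right side is a star operation of finite type,
so equality holds.  This is the first formula in (ii).

If $x\in(IT)_\star$, then $x\in(FT)_\star$ for some finitely generated
$F\subseteq I$.  The open set $\{V:x\in FV\}$ contains $X$, and therefore
contains almost all $W_i$.  Thus $nx\in F_t$ for some positive integer $n$,
which proves the second formula.

The first assertion of (iii) follows from Lemma~\ref{lem:compact}, since
$X$ is closed under overrings and contains $K$.  For the second, let
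$\nu_i$ be the normalized valuation of $W_i$, and take $0\ne c\in J\cap D$.
Then $c^{\nu_i(p_i)}/p_i^{\nu_i(c)}$ belongs to $J\cap D$ and is a unit of
$W_i$.

For (iv), suppose first that $\star$ is cancellative and that
$xA\subseteq(AC)_t$.  By (ii) and cancellation in $T$ and in each $W_i$, we
have $x\in(CT)_\star\cap\bigcap_iCW_i=C_t$.  Conversely, suppose that $t$
is cancellative.  Let $A,C$ be nonzero ideals of $T$, and let $x\in T$
satisfy $xA\subseteq(AC)_\star$.  After multiplying $x$ by a positive
integer, we may assume that $x\in D$.  Put $A_0=A\cap D$ and $C_0=C\cap D$.
By (ii) and (iii),
\[
 xA_0\subseteq(AC)_\star\cap D=(A_0C_0)_t.
\]
Hence $x\in(C_0)_t\subseteq C_\star$.
\end{proof}

\subsection{Two boundary constructions}

In both constructions, $T$ is a polynomial ring over $\Q$ in countably many
variables.  Its height-one localizations, together with $K$, form a compact
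set $Y_0$, by finite character.  For any compact set $Y_1$ of valuation
overrings of $T$, Lemma~\ref{lem:compact} applied to $Y_0\cup Y_1$ shows
that
\begin{equation}\label{eq:example}
 J_\star=J_v\cap\bigcap_{V\in Y_1}JV
\end{equation}
is an e.a.b. star operation of finite type.  We use monomial valuations,
for which the value of a polynomial is the least weight of its monomials.
The next lemma identifies valuations that a representation cannot avoid.

\begin{lemma}\label{lem:unavoidable}
Assume that $Y_1\ne\varnothing$ and that every variable is a nonunit in
every member of $Y_1$.  Let $D$ be obtained from \eqref{eq:example} by
Theorem~\ref{thm:realization}, and let $M$ be the contraction to $D$ of the
ideal generated by the variables.  Let $\Acal_0$ be the countable set
consisting of $M$ and all finitely generated fractional ideals of $D$.
Every family representing $t$ on $\Acal_0$ has a member $V$ such that
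$M\subseteq\m_V$ and $V$ contains a member of $Y_1$.
\end{lemma}

\begin{proof}
The family consists of $t$-valuation overrings, since
$F_t\subseteq(FV)_v=FV$ for finitely generated $F$.  By
Theorem~\ref{thm:realization}(ii), $1\notin M_t$.  Hence some member $V$
has $M\subseteq\m_V$.  The ideal $M$ extends to the unit ideal in every
$W_i$ and in every member of $Y_0$.  Now apply
Theorem~\ref{thm:realization}(iii) and Lemma~\ref{lem:compact}.
\end{proof}

The weights will be controlled by the following observation.

\begin{lemma}\label{lem:weights}
Let $\theta$ be a transcendental real number with $0<|\theta|<1$.  Let $S$
be the additive monoid, and $\Gamma$ the group, generated by the numbers
$\lambda_j=1+\theta^j$, $j\geq1$.  No element of $\Gamma$ is an
accumulation point of $S$.
\end{lemma}

\begin{proof}
Consider a convergent sequence of distinct elements of $S$.  Since
$\lambda_j\geq1-|\theta|$, its terms have a bounded number of summands.
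After passing to a subsequence, this number is constant and each summand is
either constant or has index tending to infinity.  The limit is therefore
$s+m$, with $s\in S$ and an integer $m\geq1$.  If it were in $\Gamma$, we
would have $m=\sum_jn_j(1+\theta^j)$ with $n_j\in\Z$.  Transcendence makes
all $n_j$ zero, a contradiction.
\end{proof}

Kim's counterexample uses weights tending to zero
\cite[Theorem~5.3]{Kim}.  For weights with a positive limit, full
$t$-linkage can depend on arithmetic relations among the weights.

\begin{theorem}\label{thm:tau}
There are countable almost Krull domains $D_\tau$, $0<\tau<1$, such that
$D_\tau$ has full $t$-linkage if and only if $\tau$ is transcendental.
Specifically, one may take the domain obtained from \eqref{eq:example} with
$T=\Q[y_1,y_2,\ldots]$ and $Y_1=\{V_\tau\}$, where $V_\tau$ is defined by
the monomial valuation $\nu(y_j)=1+\tau^j$.  Every family representing $t$
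on $\Acal_0$ contains $V_\tau$, and $MV_\tau$ is not principal.
\end{theorem}

\begin{proof}
Write $V=V_\tau$, and let $S$ and $\Gamma$ be the monoid and group
generated by $\lambda_j=1+\tau^j$.  By Theorem~\ref{thm:realization}(iv),
it suffices to decide when $\star$ is cancellative.

Let $\tau$ be transcendental.  For a nonzero ideal $J$ of $T$, the number
$\inf\nu(J)$ is either attained or outside $\Gamma$, by
Lemma~\ref{lem:weights}.  In both cases Lemma~\ref{lem:cut} shows that $JV$
is divisorial and $v$-invertible.  Thus $Y_0\cup\{V\}$ represents $\star$
on $\Fcal(T)$, and Theorem~\ref{thm:main} applies.

Let $\tau$ be algebraic, with irreducible polynomial $q\in\Z[X]$.  Since
$\tau\ne1$, we may choose the sign so that $m=q(1)>0$.  Writing
$Xq(X)=\sum_{j\geq1}n_jX^j$ gives $m=\sum_jn_j\lambda_j\in\Gamma$.  Write
$m=s-s'$ with $s,s'\in S$.  The elements $s'+m\lambda_j$ of $S$ decrease
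strictly to $s$.  Let $x$ be a monomial of value $s$, and let $C$ be the
ideal of $T$ generated by all monomials of larger value.  Then $CV=x\m_V$
and $\m_V^2=\m_V$.  Also $(C^2)_v=T$, because $C^2$ contains powers of
$y_1$ and $y_2$.  Consequently,
\[
 xC\subseteq T\cap x^2\m_V=(C^2)_\star,\qquad x\notin C_\star,
\]
and cancellation fails.

The last assertion follows from Lemma~\ref{lem:unavoidable}, since $V$ has
rank one and $MV=\{z\in K:\nu(z)>1\}$ has no element of least value.
\end{proof}

The second construction shows that a single family of valuations may fail
to account for all ideals, in contrast with the theorems of Gilmer and
Chang.

\begin{theorem}\label{thm:nofamily}
There is a countable almost Krull domain $D$ with full $t$-linkage such
that no family of valuation overrings represents $t$ on all of $\Fcal(D)$.
Moreover, every family representing $t$ on $\Acal_0$ has a member of rank
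two.
\end{theorem}

\begin{proof}
Fix a transcendental number $0<\tau<1/2$, and use the notation of
Lemma~\ref{lem:weights} with $\theta=-\tau$.  Thus
\[
 \tfrac12<\lambda_1<\lambda_3<\cdots<1<\cdots<\lambda_4<\lambda_2.
\]
Let $T=\Q[u,y_{nj}:1\leq j\leq n]$, and let $\Sigma$ be the compact product
of the symmetric groups on $\{1,\ldots,n\}$, $n\geq1$.  For
$\sigma\in\Sigma$, define a monomial valuation with values in the
lexicographically ordered group $\R\times\Z$ by
\[
 \nu_\sigma(y_{nj})=(\lambda_{\sigma_n(j)},0),\qquad
 \nu_\sigma(u)=(0,1).
\]
Let $V_\sigma$ be its ring and $\omega_\sigma$ its first coordinate.  The
value of a rational function depends on only finitely many $\sigma_n$.
Hence $\sigma\mapsto V_\sigma$ is continuous and
$Y_1=\{V_\sigma:\sigma\in\Sigma\}$ is compact.  Define $\star$ by
\eqref{eq:example} and $D$ by Theorem~\ref{thm:realization}.

We first prove that $\star$ is cancellative.  Let $0\ne x\in T$, and let
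$A,C$ be nonzero ideals of $T$ with $xA\subseteq(AC)_\star$.  Then
$x\in CV$ for each $V\in Y_0\cup Y_1$ in which $AV$ is principal.  In
particular, $x\in C_v$.  Suppose that $x\notin CV_\sigma$ for some
$\sigma$.  We obtain a contradiction by finding $\rho$ such that
$x\notin CV_\rho$ and $AV_\rho$ is principal.  Below, degrees count only
the variables $y_{nj}$.

Put $r=\omega_\sigma(x)\in S$.  By Lemma~\ref{lem:weights}, there is
$\eta>0$ such that $|s-r|>\eta$ for all $s\in S\setminus\{r\}$.  Choose $m$
with $4r\tau^m<\eta$ and with $m\geq n$ for every $y_{nj}$ occurring in
$x$.  Set
\[
 \Sigma'=\{\rho\in\Sigma:\rho_n(j)=\sigma_n(j)
                  \text{ whenever }\sigma_n(j)\leq m\}.
\]
Fix $\rho\in\Sigma'$, so that $\nu_\rho(x)=\nu_\sigma(x)$.  Let $\mu$ be a
monomial occurring in an element of $C$.  Then
$\nu_\sigma(\mu)>\nu_\sigma(x)$.  If $\deg\mu>2r$, we have
$\omega_\rho(\mu)>r$.  Otherwise,
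$|\omega_\rho(\mu)-\omega_\sigma(\mu)|\leq4r\tau^m<\eta$.  By the choice of
$\eta$, these two elements of $S$ are then both equal to $r$ or both larger
than $r$.  The second coordinate does not depend on $\rho$, so in every
case $\nu_\rho(\mu)>\nu_\rho(x)$.  Thus $x\notin CV_\rho$ for all
$\rho\in\Sigma'$.

For any monomial $\mu$, put $\ell(\mu)=\min_{\rho\in\Sigma'}\omega_\rho(\mu)$.
If $\deg\mu\leq e$, a minimizing $\rho$ has $\rho_n(j)\leq m+2e$ for every
$y_{nj}$ dividing $\mu$.  Otherwise, one of the $e$ odd integers in
$(m,m+2e]$ would be assigned by $\rho_n$ to a variable not dividing $\mu$,
and exchanging it with $\rho_n(j)$ would lower the weight.  Hence $\ell$
takes finitely many values on monomials of bounded degree.  Since
$\ell(\mu)\geq\frac12\deg\mu$, it attains a minimum on the monomials
occurring in elements of $A$, say at $\mu_0$.

Choose $\rho\in\Sigma'$ with $\omega_\rho(\mu_0)=\ell(\mu_0)$.  Then
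$\mu_0$ minimizes $\omega_\rho$ on those monomials.  Their second
coordinates are nonnegative integers, so $\nu_\rho$ also attains a minimum
on them, and hence on $A$.  Thus $AV_\rho$ is principal.  This contradiction
proves cancellation, and $D$ has full $t$-linkage.

Now let $\Vcal$ represent $t$ on $\Acal_0$.  By
Lemma~\ref{lem:unavoidable}, some $V\in\Vcal$ contains a ring $V_\sigma$
and has $u\in\m_V$.  As $u$ generates the maximal ideal of $V_\sigma$, we
get $V=V_\sigma$, which has rank two.  Let $J$ be the ideal of $T$
generated by the $y_{nj}$ with $\sigma_n(j)$ even.  Then
\[
 (J\cap D)V_\sigma=\{z\in K:\omega_\sigma(z)>1\}.
\]
This ideal is stable under multiplication by $u^{-1}\notin V_\sigma$, so it
is not $v$-invertible.  Therefore $\Vcal$ does not represent $t$ on
$\Fcal(D)$.
\end{proof}

\section{The valuative meaning of the linkage properties}\label{sec:final}

We can now answer the three parts of Question~\ref{q:main} together.

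\begin{theorem}\label{thm:final}
The following statements hold.
\begin{enumerate}
\item A domain has full $\star$-linkage exactly when $\star$ has a
representation \eqref{eq:represent} on every countable set of fractional
ideals.
\item For domains of countable type, full $v$-linkage is equivalent to
being an intersection of rank-one valuation domains.  This equivalence
holds for all $k$-algebras with quotient field $K$ exactly when $K/k$ has
countable transcendence degree, and for all domains with quotient field $K$
exactly when $K$ is countable.
\item Every e.a.b. star operation of finite type on a countable polynomial
ring over $\Q$ is a localization of the $t$-operation of an almost Krull
domain.  Even for $t$ on countable almost Krull domains, statement
\textup{(i)} becomes false if the extended ideals must be principal, if the
valuations must have rank one, or if one family must serve for all ideals.
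\end{enumerate}
\end{theorem}

\begin{proof}
Statement (i) is Theorem~\ref{thm:main}.  Statement (ii) follows from
Theorems~\ref{thm:krull} and~\ref{thm:range}, since full $v$-linkage is
complete integral closure.  Statement (iii) combines
Theorems~\ref{thm:realization}, \ref{thm:tau}, and~\ref{thm:nofamily}.
\end{proof}

In Krull's theorem, a finitely generated ideal cancels because it becomes
principal in enough valuation overrings.  Under full linkage, an arbitrary
ideal cancels because it becomes $v$-invertible in enough valuation
overrings.  This gives the $t$-linkage property of Kabbaj and Mimouni a
description that applies beyond Pr\"ufer $v$-multiplication domains.  For
$v$-linkage in function fields, the description reduces to the one Krull
proposed.

\end{document}
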